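\documentclass[11pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\AA{{\mathbb A}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ocal{{\mathcal O}}
\def\Xcal{{\mathcal X}}
\def\mfr{{\mathfrak m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title[]{On the number of returns of an orbit to a subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The times at which an orbit of an endomorphism of a quasiprojective variety visits a closed subset $V$ are known to form finitely many infinite arithmetic progressions and a set $B$ of Banach density zero. In characteristic zero we prove that an interval of length $N$ contains $O(\log N)$ elements of $B$ when $V$ is a curve, and $O(N/\log^{(r-1)}N)$ elements when $V$ has dimension $r\geq2$, where $\log^{(j)}$ is the $j$-fold logarithm. Nothing is assumed about ramification or periodic points. In any characteristic, and for rational maps, we obtain $O(N/\log^{(r)}N)$ uniformly in the starting point. The main tool is a $p$-adic estimate for returns to a curve which depends polynomially on the degree and height of the curve.
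\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasiprojective variety over a field $k$, let $\phi$ be a self-map of $X$, and fix a point $\alpha\in X$ and a Zariski-closed subset $V\subseteq X$. With $\NN=\{0,1,2,\dots\}$, the times at which the orbit of $\alpha$ visits $V$ form the {\em return set}
\begin{equation*}
S=\{n\in\NN\mid\phi^n(\alpha)\in V\}.
\end{equation*}

Some returns have a geometric cause: an orbit which enters a periodic subvariety of $V$ comes back along an infinite arithmetic progression. We write $A$ for the union of all infinite arithmetic progressions contained in $S$, and $B=S\setminus A$ for the remaining, accidental, returns. Petsche \cite{Petsche} proved for morphisms of affine varieties, and Bell-Ghioca-Tucker \cite{BGT15} proved in general, that $S$ is the union of finitely many infinite progressions and a set of Banach density zero. Equivalently,\footnote{If $S=A'\cup B'$ is such a decomposition, then every infinite progression in $S$ lies in the residue classes occupied by $A'$, modulo a common multiple of the differences. So $A\setminus A'$ is finite and $B\subseteq B'$.} $A$ is a finite union of infinite progressions, and $|B\cap I|=o(|I|)$ as $I$ ranges over the intervals of $\NN$. Our purpose is to replace this estimate by explicit rates. Throughout, $\log t$ means $\max\{1,\ln t\}$, and $\log^{(j)}$ and $\exp^{(j)}$ are $j$-fold iterates.

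\begin{thm}\label{MainThm}
Suppose that $k$ has characteristic zero and that $\phi:X\to X$ is a morphism, and let $r=\dim V\geq1$. There is a constant $C=C(X,\phi,\alpha,V)$ such that, for every interval $I\subseteq\NN$,
\begin{equation*}
|B\cap I|\leq
\begin{cases}
C\log|I| & \text{ if } r=1,\\[1mm]
C\,|I|/\log^{(r-1)}|I| & \text{ if } r\geq2.
\end{cases}
\end{equation*}
\end{thm}

\begin{thm}\label{UnifThm}
Let $k$ be any field, let $\phi$ be a rational self-map of $X$, and let $r=\dim V\geq1$. There is a constant $C=C(X,\phi,V)$ such that, for every $\alpha$ whose orbit is defined and every interval $I\subseteq\NN$,
\begin{equation*}
|B\cap I|\leq C\,|I|/\log^{(r)}|I|.
\end{equation*}
If $X$ is affine, $\phi$ is a morphism, and $\phi^a$ is given by polynomials of degree $a^{O(1)}$, then $|B\cap I|\leq C|I|^{1-\epsilon}$ for some $\epsilon=\epsilon(X,\phi,V)>0$.
\end{thm}

Here a quasiprojective variety is any locally closed subscheme of a projective space over $k$, and $\alpha$ may be any point of this scheme. A rational self-map is a morphism $U\to X$ from an open subset $U\subseteq X$, and an orbit is defined if it stays in $U$. Intervals are finite and nonempty.

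Theorem~\ref{MainThm} is the main result. Both proofs begin with an induction on dimension. Frequent returns to a subvariety $W$ force frequent returns to a component of $W\cap\phi^{-a}(W)$ for some small $a$. This intersection can have exponentially many components, so each step costs a logarithm. The induction comes from \cite{BGT15}, where it is combined with B\'ezout's theorem to give a recursive bound for the common difference of a progression in $S$ for endomorphisms of projective space. Theorem~\ref{UnifThm} is a finite form of that recursion, and we claim little originality for its proof. Its constant can be computed from degrees. For a Zariski-dense orbit in an irreducible variety $X\neq V$ we have $S=B$, so it makes Xie's uniform version of the density zero theorem effective, answering \cite[Question 5.4]{XieSurvey} for quasiprojective varieties.

B\'ezout's theorem alone gives only $O(|I|/\log|I|)$ returns to a curve. The new ingredient is a bound $E^C\log|I|$ for the returns to any nonperiodic curve of degree and logarithmic height at most $E$, with $C$ independent of the curve. This uniformity lets us use it in the last step of the induction. To prove it we show that a $p$-adic orbit moves in one of three ways: its steps have constant length, or shrink exponentially, or shrink doubly exponentially. In the first two cases an extrapolation argument shows that a curve with many returns is almost invariant, which a Liouville inequality forbids. In the third case the Liouville inequality separates the returns directly.

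The density zero theorem also follows from work of Favre \cite{Favre} and Gignac \cite{Gignac}, and has further proofs in \cite{BHS} and \cite{XieSurvey}. We know of no earlier rate stated for all morphisms, even when $V$ is a curve. Much stronger conclusions hold under additional hypotheses. Benedetto-Ghioca-Kurlberg-Tucker \cite{BGKT} proved a gap principle for coordinatewise maps of $(\PP^1)^g$. Huang \cite{Huang} obtained one for quasi-finite maps over number fields when $V$ contains only finitely many periodic points and no periodic subvariety of positive dimension; see also \cite[Ch.~11]{BGT16}. Yang \cite{Yang} treats analytic and backward-orbit analogues. In characteristic $p$, Ghioca-Ostafe-Saleh-Shparlinski \cite{GOSS} give polylogarithmic bounds on semiabelian varieties defined over finite fields.

Several of our tools are borrowed. Approximating an orbit by $p$-adic analytic functions is the method of \cite{BGT10, BGKT, Poonen} and \cite[Ch.~11]{BGT16}. Proposition~\ref{InterpProp} is a $p$-adic Schwarz lemma, used as in the zero estimates of van der Poorten and Robba for exponential polynomials. Our treatment of the third case is a local relative of the height arguments in \cite{XY, YZ}.

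The Dynamical Mordell-Lang Conjecture of Ghioca-Tucker \cite{GT} predicts that $B$ is finite in the setting of Theorem~\ref{MainThm}. It is known for \'etale maps \cite{BGT10} and for endomorphisms of $\AA^2$ \cite{Xie17, XieSurvey}, but it is open even for curves $V$; see \cite{YZ}. We do not prove finiteness in any new case, and we do not expect the iterated logarithms to be sharp.

\begin{ex}
Over $\FF_p(t)$, the orbit of $(1,1)$ under $(x,y)\mapsto(tx,(1-t)y)$ meets the line $x+y=1$ exactly at the powers of $p$; see \cite{Petsche}. So the bound of Theorem~\ref{MainThm} for curves is the best one that could hold in every characteristic. We do not know whether it holds in characteristic $p$.
\end{ex}

\begin{ex}
Let $(u_n)$ be a sequence in a field of characteristic zero satisfying $c_s(n)u_{n+s}=\sum_{i<s}c_i(n)u_{n+i}$, where the $c_i$ are polynomials and $c_s\neq0$. The iterates of
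\begin{equation*}
(t,y_0,\dots,y_{s-1})\mapsto\Big(t+1,\;c_s(t)y_1,\dots,c_s(t)y_{s-1},\;\sum_{i<s}c_i(t)y_i\Big)
\end{equation*}
have linearly growing degrees. The orbit of $(n_0,u_{n_0},\dots,u_{n_0+s-1})$, for large $n_0$, meets $\{y_0=0\}$ exactly when $u_n=0$. By Theorem~\ref{UnifThm}, outside finitely many progressions on which it vanishes, the sequence has $O(N^{1-\epsilon})$ zeros in any interval of length $N$. This sharpens the density zero theorem of B\'ezivin and Methfessel recalled in \cite{BBY}.
\end{ex}


\section{Some facts from elimination theory}\label{ElimSect}

We measure polynomials in $z=(z_1,\dots,z_m)$ in one of two ways. In the {\em geometric setting} the coefficients lie in an algebraically closed field, and the {\em size} of $P$ is $\max\{2,\deg P\}$. In the {\em arithmetic setting} the coefficients are integers, closed sets and irreducibility refer to $\AA^m_\QQ$, and the size of $P$ is $\max\{2,\deg P,\log_2\|P\|\}$, where $\|P\|$ is the sum of the absolute values of the coefficients. A closed set has size at most $E$ if it is the zero set of a family of polynomials of size at most $E$. Always $E\geq2$, and $\kappa\geq1$ denotes a constant depending only on $m$, which may change from one statement to the next.

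The first two propositions are standard in substance. We include proofs in order to control the coefficients.

\begin{prop}\label{RelProp}
In the arithmetic setting, let $W$ be an irreducible component of a closed set of size at most $E$. Let $\dim W\leq e\leq m$, and let $u_0,\dots,u_e$ be polynomials of size at most $E$. Then $Q(u_0,\dots,u_e)$ vanishes on $W$ for some nonzero $Q\in\ZZ[T_0,\dots,T_e]$ of size at most $E^\kappa$.
\end{prop}

\begin{proof}
Ignoring some of the $u_i$, we may assume that $\dim W=e$. Put $W_m=\AA^m$. For $j=m,\dots,e+1$, choose one of the given defining polynomials, $u_j$, which does not vanish on $W_j$, and let $W_{j-1}$ be a component of $W_j\cap\{u_j=0\}$ containing $W$. This is possible because $W$ is a component of the given set. We have $\dim W_j=j$, so $W_e=W$.

Let $b=\lceil((m+1)E)^m\rceil+1$. We seek $Q_m\neq0$, of degree less than $b$ in each variable, with $Q_m(u_0,\dots,u_m)=0$. This is a homogeneous linear system in $b^{m+1}$ unknowns. It has at most $((m+1)bE)^m<b^{m+1}$ equations, and its coefficients are integers bounded by $2^{(m+1)bE}$. Cramer's rule gives a solution $Q_m$ of size at most $E^\kappa$.

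Suppose that $Q_j\neq0$ and that $Q_j(u_0,\dots,u_j)$ vanishes on $W_j$, where $j>e$. Since $W_j$ is irreducible and $u_j$ does not vanish on it, this remains true after dividing $Q_j$ by the largest possible power of $T_j$. Setting $T_j=0$ then gives a nonzero relation $Q_{j-1}$ on $W_{j-1}$, of no larger size. Take $Q=Q_e$.
\end{proof}

\begin{prop}\label{CompProp}
In either setting, a closed set of size at most $E$ has at most $E^m$ irreducible components, and each has size at most $E^\kappa$.
\end{prop}

\begin{proof}
Over an algebraically closed field the degrees of the components sum to at most $E^m$, by B\'ezout's inequality, and an irreducible variety of degree $\Delta$ is cut out by polynomials of degree at most $\Delta$; see \cite{Heintz}. It remains to bound the size of a component $W$ of dimension $e<m$ in the arithmetic setting. We construct its Chow form.

Let $U$ be an $(e+1)\times m$ matrix of indeterminates. Apply Proposition~\ref{RelProp} to $W\times\AA^{(e+1)m}$ and the entries of $U$ and $Uz$. We obtain $Q(U,T)\neq0$ of size at most $E^\kappa$ such that $Q(U,Uz)=0$ for $z\in W$. A factor $Q'$ of an integer polynomial $Q$ in $\nu$ variables satisfies $\|Q'\|\leq2^{\nu\deg Q}\|Q\|$, by Mahler's inequalities \cite{Mahler}. So we may take $Q$ irreducible.

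Consider the dense open set of matrices $U$ whose kernel misses the points at infinity of $W$. Over this set the map $(z,U)\mapsto(U,Uz)$, $z\in W$, is finite, so its image is a closed hypersurface, necessarily $\{Q=0\}$. Let $\zeta$ be a geometric point outside $W$. The directions from $\zeta$ to points of $W$ form a subset of $\PP^{m-1}$ of dimension at most $e$, which the kernel of a general $U$ misses. Then $U\zeta\notin U(W)$, and so $Q(U,U\zeta)\neq0$. Hence $W$ is the zero set of the coefficients of $Q(U,Uz)$, viewed as a polynomial in $U$. These have size at most $E^\kappa$.
\end{proof}

Now let $\psi=(F_1/F_0,\dots,F_m/F_0)$ for polynomials $F_i$. An {\em orbit} of $\psi$ is a sequence $(x_n)$ of points, with coordinates in some extension field, such that $F_0(x_n)\neq0$ and $x_{n+1}=\psi(x_n)$. Put $P^{[1]}=F_0^{\deg P}P(\psi)$, with $0^{[1]}=0$, and $P^{[a+1]}=(P^{[a]})^{[1]}$. Then
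\begin{equation}\label{Pullback}
P^{[a]}(x_n)=0\iff P(x_{n+a})=0,\qquad \mathrm{size}(P^{[a]})\leq d(a)\,\mathrm{size}(P),
\end{equation}
where $d(a)=D^a$ and $D\geq2$ depends only on the sizes of the $F_i$. In the rest of this section we use only $(\ref{Pullback})$, for some nondecreasing function $d\geq1$. Fix a closed set $V$ of size at most $E_V$, and define $S$ and $B$ from the condition $x_n\in V$.

\begin{rem}\label{CutRemark}
Suppose that $W\subseteq V$ is closed and contains $x_n$ for some $n\in B$. Then for each $a\geq1$, any family defining $W$ has a member $P$ such that $P^{[a]}$ does not vanish identically on $W$. Otherwise $x_t\in W$ would imply $x_{t+a}\in W$, and $S$ would contain $n+a\NN$.
\end{rem}

\begin{prop}\label{DescentProp}
Let $I$ be an interval with $|I|=N$ and $|B\cap I|=\delta N>0$. For a suitable $\kappa$, define
\begin{equation*}
E_0=E_V^\kappa/\delta,\qquad E_{j+1}=\big(E_j\,d(2E_j)\big)^\kappa.
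\end{equation*}
\begin{itemize}
\item[{\sc (A)}] If $j=0$ or $N\geq4E_{j-1}$, then there is an irreducible closed set $W\subseteq V$, of size at most $E_j$ and dimension at most $\dim V-j$, which contains $x_n$ for at least $N/E_j$ integers $n\in B\cap I$.
\item[{\sc (B)}] If $d(a)=D^a$ and $N\leq E_j^b$ for some $j,b\geq1$, then $\delta\leq C/\log^{(j)}N$, where $C$ depends only on $m$, $D$, $E_V$ and $b$.
\end{itemize}
\end{prop}

\begin{proof}
For $j=0$ take the component of $V$ with the most visits. Suppose that $W$ has been found at stage $j$, write $E=E_j$, and assume that $N\geq4E$. The set $T=\{n\in B\cap I\mid x_n\in W\}$ has $t\geq N/E\geq4$ elements. Fewer than $t/2$ of the gaps between its consecutive elements exceed $2E$, so at least $t/4$ do not. Hence some $a\leq2E$ occurs as a gap at least $N/(8E^2)$ times.

Let $Z$ be the subset of $W$ where $P^{[a]}=0$ for all of the defining polynomials $P$ of $W$. It has size at most $E\,d(2E)$, it is a proper subset by Remark~\ref{CutRemark}, and it contains $x_n$ whenever $n,n+a\in T$. By Proposition~\ref{CompProp}, the component of $Z$ with the most visits serves at stage $j+1$. This proves {\sc (A)}.

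For {\sc (B)}, choose $c\geq1$ such that $c(ED^{2E})^{\kappa b}\leq e^{cE}$ for all $E\geq2$. Then $cE_{i+1}^b\leq\exp(cE_i)$ for all $i$, and so $N\leq\exp^{(j)}(cE_0)$.
\end{proof}


\section{The $p$-adic behavior of an integral orbit}\label{PadicSect}

Let $p$ be an odd prime, let $L$ be a finite extension of $\QQ_p$ with ring of integers $\Ocal$, and let $v$ be the valuation on $\overline{\QQ}_p$ with $v(p)=1$. For a vector or a polynomial, $v$ is the least valuation of an entry or a coefficient. We first choose transcendental numbers which satisfy a Liouville inequality, by the usual measure argument.

\begin{prop}\label{LiouvilleProp}
For each $l\geq0$ there are $\theta\in\ZZ_p^l$ and $C$ such that $v(Q(\theta))\leq E^C$ for all $E\geq2$ and all nonzero $Q\in\ZZ[t_1,\dots,t_l]$ of size at most $E$. In particular, the coordinates of $\theta$ are algebraically independent.
\end{prop}

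\begin{proof}
Let $E$ and $h$ be positive integers. For a nonzero $Q\in\ZZ_p[t]$ of degree at most $E$, the number $v(Q(\theta))-v(Q)$ is the sum of $v(\theta-\beta)$ over the integral roots $\beta$ of $Q$. It therefore exceeds $Eh$ on a set of Haar measure at most $Ep^{-h}$. In $l$ variables we specialize one variable at a time, applying this to a coefficient of least valuation. We find that $v(Q(\theta))\leq v(Q)+lEh$ outside a set of measure at most $lEp^{-h}$.

There are at most $2^{(E+2)^{l+1}}$ nonzero integer polynomials of size at most $E$, and each has $v(Q)\leq E$. Take $h=(E+2)^{l+2}$. By the Borel-Cantelli lemma, almost every $\theta$ satisfies $v(Q(\theta))\leq E+lEh$ for all large $E$ and all such $Q$. Increasing $C$ takes care of small $E$.
\end{proof}

An orbit $(x_n)$ of $\psi=(F_1/F_0,\dots,F_m/F_0)$ is {\em integral} if $F_i\in\Ocal[z]$, $x_n\in\Ocal^m$, and every $F_0(x_n)$ is a unit. To {\em split} it is to discard finitely many terms and replace the rest by the subsequences $(x_{an+b})_n$, $0\leq b<a$. These are integral orbits of $\psi^a$, written over a common denominator by clearing powers of $F_0$. Put
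\begin{equation*}
w(n)=v(x_{n+1}-x_n).
\end{equation*}
Let $\Acal$ be the ring of power series in $y=(y^{(1)},\dots,y^{(m)})$ whose coefficients lie in $\Ocal$ and tend to zero.

\begin{prop}\label{TypeProp}
After enlarging $L$, an integral orbit with distinct terms can be split, repeatedly, into finitely many orbits with the following properties. We have $x_n=x_*+p^2y_n$ and $y_{n+1}=f(y_n)$, where $x_*,y_n\in\Ocal^m$, $f\in\Acal^m$, and $f\circ f\equiv f\pmod{p^2}$. The function $w\geq2$ is nondecreasing, and
\begin{equation}\label{Separation}
v(x_{n+j}-x_n)\leq w(n)+v(j)\qquad(n\geq0,\ j\geq1).
\end{equation}
Finally, each orbit is of one of three types.
\begin{itemize}
\item[{\sc (I)}] The function $w$ is constant.
\item[{\sc (II)}] There are a fixed point $y_\infty$ of $f$ and a constant $C_0$ with $v(y_n-y_\infty)\geq2n$ and $w(n)\leq C_0(n+1)$. Each nonzero eigenvalue of $Df(y_\infty)$ lies in $p^\nu(1+p^2\Ocal)$ for some $\nu\in\NN$.
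\item[{\sc (III)}] We have $w(n)\geq2^n$ for all $n$.
\end{itemize}
\end{prop}

\begin{proof}
The class of $x_n$ modulo $p^2$ determines that of $x_{n+1}$. After splitting we may thus assume that every $x_n$ is congruent to $x_*=x_0$. The Taylor series of $\psi$ at $x_*$ has coefficients in $\Ocal$. Hence $f(y)=p^{-2}(\psi(x_*+p^2y)-x_*)$ lies in $\Acal^m$ and is affine modulo $p^2$. The affine maps over $\Ocal/p^2$ form a finite monoid, so after splitting again we may assume that $f\circ f\equiv f\pmod{p^2}$. Thus
\begin{equation*}
f(y)=f(0)+M_0y+p^2g(y),\qquad g\in\Acal^m,\quad M_0^2\equiv M_0\pmod{p^2},
\end{equation*}
and every iterate of $f$ has the same form.

Put $\eta_n=y_{n+1}-y_n$ and $\omega(n)=v(\eta_n)=w(n)-2$. Elements of $\Acal$ are $1$-Lipschitz on $\Ocal^m$. So $v(y_{n+j}-y_n)$ is nondecreasing in $n$, and $v(\eta_{n+1}-M_0\eta_n)\geq\omega(n)+2$. Using this twice gives
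\begin{equation}\label{Steps}
v(\eta_{n+2}-\eta_{n+1})\geq\omega(n)+2.
\end{equation}
If $\omega(n+1)<\omega(n)+2$ for one $n$, then $(\ref{Steps})$ gives $\omega(n+2)=\omega(n+1)$, and by induction $\omega$ is constant from $n+1$ on. Otherwise $\omega(n+1)\geq\omega(n)+2$ for all $n$.

In the first case we discard some terms and obtain type {\sc (I)}. To prove $(\ref{Separation})$, let $\omega_j=\lim_nv(y_{n+j}-y_n)$. Suppose that $\omega_j$ is finite, and apply $(\ref{Steps})$ to $f^j$. For large $n$ and all $j'\geq1$ we get
\begin{equation*}
v\big((y_{n+jj'}-y_n)-j'(y_{n+j}-y_n)\big)\geq\omega_j+2.
\end{equation*}
So $\omega_{jj'}=\omega_j+v(j')$ when $v(j')\leq1$. By induction $\omega_j=\omega_1+v(j)$ for all $j$, and $(\ref{Separation})$ follows from monotonicity in $n$.

In the second case $y_n$ converges to a fixed point $y_\infty$. With $\zeta_n=y_n-y_\infty$ we have $v(y_{n+j}-y_n)=v(\zeta_n)=\omega(n)\geq2n$. This gives $(\ref{Separation})$, and it persists under splitting. Let $J=Df(y_\infty)$, and enlarge $L$ to contain its eigenvalues. Passing to an iterate, we may assume that the eigenvalues are as in {\sc (II)} and that $J$ is invertible on its image. Then there is $c\geq0$ with $v(J^2\zeta)\leq v(J\zeta)+c$ for all $\zeta\in L^m$. Discard terms so that $\omega(0)>2c+1$. Taylor's formula gives
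\begin{equation*}
v(\zeta_{n+1}-J\zeta_n)\geq2\omega(n).
\end{equation*}
Suppose that $v(J\zeta_n)<2\omega(n)-c$ for some $n$. Then $\omega(n+1)=v(J\zeta_n)$, and
\begin{equation*}
v(J\zeta_{n+1})=v(J^2\zeta_n)\leq\omega(n+1)+c<2\omega(n+1)-c.
\end{equation*}
So the inequality persists, and from then on $\omega$ increases by at most $c$ at each step. This is type {\sc (II)}. If there is no such $n$, then $\omega(n+1)-c\geq2(\omega(n)-c)$ for all $n$, which gives type {\sc (III)}.
\end{proof}

For sequences $U:\NN\to L$, write $(\tau U)(t)=U(t+1)$ and $\Delta=\tau-1$.

\begin{prop}\label{InterpProp}
Suppose that $v(\Delta^jU(0))\geq2j-b$ for all $j\geq0$, and that $v(U(t_i))\geq h$ at $M$ distinct points $t_i$ of an interval of length $N$. Then
\begin{equation*}
v(U(t))\geq\min\{M-b,\;h-M\log N\}\qquad\text{for all }t\in\NN.
\end{equation*}
\end{prop}

\begin{proof}
By Newton's formula, $U(t)=\sum_ja_j\,t(t-1)\cdots(t-j+1)$, where $a_j=\Delta^jU(0)/j!$ satisfies $v(a_j)\geq j-b$. Divide each of these products by $\Pi(t)=\prod_i(t-t_i)$ in $\ZZ[t]$. The quotient is zero for $j<M$. Hence $U(t)=U_0(t)+\Pi(t)G(t)$, where $U_0$ is a polynomial of degree less than $M$ and $v(G(t))\geq M-b$. Since $U_0(t_i)=U(t_i)$ and $v(t_i-t_j)\leq\log N$ for $i\neq j$, Lagrange interpolation gives $v(U_0(t))\geq h-M\log N$.
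\end{proof}

The next result turns scattered zeros of a polynomial along the orbit into approximate zeros at all intermediate times. It is uniform in the polynomial.

\begin{prop}\label{ExtraProp}
For an orbit of type {\sc (I)} or {\sc (II)} there is a constant $C_1$ with the following property. Let $P\in\Ocal[z]$, let $K\geq2$, let $I$ be an interval, and let $n\in I$. Suppose that $P(x_t)=0$ for at least $K^{C_1}\log|I|$ integers $t\in I$ on each side of $n$. Then $v(P(x_n))\geq Kw(n)$.
\end{prop}

\begin{proof}
Put $N=|I|$ and $u(t)=P(x_t)$. Then $u(t)=\tilde P(y_t)$, where $\tilde P(y)=P(x_*+p^2y)\in\Acal$. Let $\sigma$ be the operator $g\mapsto g\circ f$ on $\Acal$.

\medskip

\underline{Type {\sc (I)}:} The operator $\sigma^2-\sigma$ maps $\Acal$ into $p^2\Acal$. Taking its $j$-th power gives $v(\Delta^ju(t))\geq2j$ for $t\geq j$. Let $M=\lceil Kw(n)\rceil$ and $h=\lceil M\log N\rceil$, and put
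\begin{equation*}
U(t)=\sum_{j<h}\Delta^ju(h)\binom tj.
\end{equation*}
The sequence $u(h+t)-U(t)$ vanishes for $t<h$, and its $h$-th difference is divisible by $p^{2h}$. So the sequence itself is divisible by $p^{2h}$. Since $w$ is constant, we can choose $C_1$ so that $K^{C_1}\log N\geq h+M$. Then $n\geq h$, and $u$ has $M$ zeros $t\geq h$ in $I$. Proposition~\ref{InterpProp}, with $b=0$, gives $v(U)\geq\min\{M,2h-M\log N\}=M$ everywhere. Hence $v(u(n))\geq M$.

\medskip

\underline{Type {\sc (II)}:} Let $s=\lceil2C_0K\rceil+1$, and let $\mfr\subseteq\Acal$ be the ideal generated by the coordinates of $y-y_\infty$. Then $\sigma$ acts on $\Acal/\mfr^s$, a free $\Ocal$-module of rank $\rho\leq s^m$. Let $\chi$ be its characteristic polynomial. The roots of $\chi$ are products of eigenvalues of $Df(y_\infty)$, so each is zero or lies in some $p^\nu(1+p^2\Ocal)$. By the Cayley-Hamilton theorem $\chi(\sigma)\tilde P\in\mfr^s$. With $\gamma=2s-\frac12$, it follows that
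\begin{equation*}
v\big(\chi(\tau)u(t)\big)\geq\gamma t\qquad(t\in\NN).
\end{equation*}

We first correct $u$ to an exact solution of this recurrence. Let $\mu$ be a root of $\chi$, so that $v(\mu)\neq\gamma$, and let $\varepsilon$ be a sequence with $v(\varepsilon(t))\geq\gamma(t-j)$. The equation $(\tau-\mu)e=\varepsilon$ has a solution with $v(e(t))\geq\gamma(t-j-1)$, namely
\begin{equation*}
e(t)=\sum_{i<t}\mu^{t-1-i}\varepsilon(i)\quad\text{or}\quad e(t)=-\sum_{i\geq t}\mu^{t-1-i}\varepsilon(i),
\end{equation*}
according as $v(\mu)>\gamma$ or $v(\mu)<\gamma$. Treating the roots in turn, we find a sequence $e$ with $\chi(\tau)(u-e)=0$ and $v(e(t))\geq\gamma(t-\rho)$. Grouping the roots by valuation gives
\begin{equation}\label{ExpSum}
u(t)-e(t)=\sum_\nu p^{\nu t}U_\nu(t)\qquad(t\geq\rho).
\end{equation}
Here $\nu$ runs over at most $\rho$ integers, and each $U_\nu$ is a nonzero sequence killed by a product of at most $\rho$ operators $\Delta-\lambda$ with $v(\lambda)\geq2$.

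Let $c_\nu=\min_tv(U_\nu(t))$, which exists because the recurrence is monic and integral, and let $\Lambda=(2\rho+1)\log N$. The recurrence shows by induction that $v(\Delta^jU_\nu(t))\geq c_\nu+2(j-\rho)$ for all $j$ and $t$. Consequently $v(U_\nu(t))>c_\nu+\Lambda$ for at most $2\rho$ integers $t\in I$. Indeed, if there were $2\rho+1$ of them, then Proposition~\ref{InterpProp} with $b=2\rho-c_\nu$ would give $v(U_\nu)>c_\nu$ everywhere.

Call $t\in I$ {\em regular} if $t\geq\rho$, if $v(U_\nu(t))\leq c_\nu+\Lambda$ for all $\nu$, and if any two of the numbers $\nu t+c_\nu$ differ by more than $\Lambda$. The number of irregular $t$ is at most
\begin{equation*}
\rho+2\rho^2+\rho^2(2\Lambda+1)\leq10\rho^3\log N.
\end{equation*}
Choose $C_1$ so that $K^{C_1}>10\rho^3$. Then $u$ has a regular zero on each side of $n$, and $n\geq\max\{4\rho,\Lambda\}$.

Let $\ell(t)=\min_\nu(\nu t+c_\nu)$, with $\ell=+\infty$ if the sum $(\ref{ExpSum})$ is empty. The sum always has valuation at least $\ell(t)$. At a regular $t$ one term dominates, and the valuation is at most $\ell(t)+\Lambda$. At a regular zero of $u$ we therefore have
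\begin{equation*}
\ell(t)\geq v(e(t))-\Lambda\geq\gamma(t-\rho)-\Lambda.
\end{equation*}
Since $\ell$ is concave, $\ell(n)\geq\gamma(n-\rho)-\Lambda$ as well. By $(\ref{ExpSum})$,
\begin{equation*}
v(u(n))\geq\gamma(n-\rho)-\Lambda\geq(s-1)n\geq2C_0Kn\geq Kw(n).\qedhere
\end{equation*}
\end{proof}


\section{Proofs of Theorems \ref{MainThm} and \ref{UnifThm}}

Extending $k$ and choosing a point above $\alpha$ changes neither $S$ nor $\dim V$. So in both theorems we may assume that $\alpha$ is a $k$-rational point. If $\alpha$ is preperiodic, then $S$ is eventually periodic and $B$ is finite.

\begin{rem}\label{ReductionRemark}
It suffices to prove Theorem~\ref{MainThm} in the following situation. The $F_i$ have integer coefficients, and $(x_n)$ is an integral orbit of $\psi$ with distinct terms and the properties listed in Proposition~\ref{TypeProp}. The first $l$ coordinates of every $x_n$ form a point $\theta$ as in Proposition~\ref{LiouvilleProp}. Finally, $V$ is a closed subset of $\AA^m_\QQ$ of dimension at most $l+r$.

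To see this, note first that we may split the orbit. If $an+b\in B$, then $n$ lies in the set $B$ of the corresponding subsequence, so bounds for finitely many subsequences give a bound for the whole orbit. We may also assume that $\alpha$ is not preperiodic.

Choose a finitely generated ring $R\subseteq k$ over which the data extend to a locally closed subscheme $\Xcal\subseteq\PP^s_R$, an endomorphism of $\Xcal$, a closed subscheme, and a point of $\Xcal(R)$. By Noether normalization we may assume, after inverting an integer $N_0$, that $R$ is finite over a polynomial ring $\ZZ[1/N_0][t_1,\dots,t_l]$. Take an odd prime $p\nmid N_0$ and a point $\theta$ as in Proposition~\ref{LiouvilleProp}. The assignment $t_i\mapsto\theta_i$ extends to an embedding of $R$ into the ring of integers $\Ocal$ of a finite extension of $\QQ_p$.

The residue field of $\Ocal$ is finite. After splitting, we may therefore assume that the whole orbit reduces to one point $\bar x$ of $\Xcal$. Choose a standard affine chart $\AA^s$ containing $\bar x$. The coordinates of $\phi$ are regular at $\bar x$, so they are quotients of polynomials over $R$, with a common denominator which is nonzero at $\bar x$. That denominator is a unit at every point of the orbit.

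Write $R=\ZZ[\xi]$, where the tuple $\xi$ begins with $t_1,\dots,t_l$. Adjoin $\xi$ as extra coordinates fixed by the map. Then $x_n=(\xi,\phi^n(\alpha))$ is an integral orbit of a map with integer coefficients. Replace $V$ by the zero set of all integer polynomials $P$ such that $P(\xi,\cdot)$ vanishes on $V\cap\AA^s$. The return set is unchanged. The components of the new set have the same function fields as the components of $V\cap\AA^s$ over the fraction field of $R$, so their dimension is at most $l+r$. It remains to apply Proposition~\ref{TypeProp}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
We work in the situation of Remark~\ref{ReductionRemark} and in the arithmetic setting of $\S$~\ref{ElimSect}. Constants $C,C_2,\dots\geq1$ may depend on the orbit and the map, but not on $W$, $E$, $a$ or $I$ below. Since $F_0(x_n)$ is a unit, $v(P^{[a]}(x_n))=v(P(x_{n+a}))$ for every integer polynomial $P$. Increase $D$ so that it bounds the sizes of the polynomials $F_i-z_iF_0$.

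Let $W\subseteq V$ be an irreducible closed set of dimension at most $l+1$ and size at most $E$, which contains $x_n$ for some $n\in B$. Put $T=\{n\in\NN\mid x_n\in W\}$. The proof rests on two claims, of which the first is used only to prove the second.

\medskip

{\em Claim 1: Let $a\geq1$, and let $u$ be one of the polynomials $z_i$ or $F_i-z_iF_0$. There are $P,G\in\ZZ[z]$ vanishing on $W$ and a nonzero $q\in\ZZ_p[t]$ such that
\begin{equation*}
v\big(q(u(x_n))\big)\geq\min\{v(G(x_n)),\,v(P(x_{n+a}))\}\qquad(n\in\NN).
\end{equation*}
The degree of $q$ and the valuations of its nonzero coefficients are at most $(ED^a)^{C_2}$.}

\medskip

{\em Claim 2: For every interval $I$ we have $|T\cap I|\leq E^{C}\log|I|$.}

\medskip

We first deduce the theorem. If $r=1$, apply Claim 2 to each component of $V$ which contains some $x_n$ with $n\in B$. If $r\geq2$, let $I$ be an interval of length $N$ which meets $B$, and use Proposition~\ref{DescentProp} {\sc (A)} with $j=r-1$. Either $N<4E_{r-2}\leq E_{r-1}^3$, or there is a set $W$ as above with $E=E_{r-1}$ and $|T\cap I|\geq N/E$. In the latter case Claim 2 gives
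\begin{equation*}
\sqrt N\leq N/\log N\leq E_{r-1}^{C+1}.
\end{equation*}
In both cases $N\leq E_{r-1}^{2C+2}$. Proposition~\ref{DescentProp} {\sc (B)} now gives $|B\cap I|=O(N/\log^{(r-1)}N)$, as required.

\medskip

{\em Proof of Claim 1:} By Remark~\ref{CutRemark} there is a polynomial $P$ of size at most $E$ which vanishes on $W$, while $P^{[a]}$ does not. Apply Proposition~\ref{RelProp} to the $l+2$ polynomials $z_1,\dots,z_l,u,P^{[a]}$. (If $l+1>m$, all the $x_n$ equal $\theta$, which is excluded.) We obtain $Q\neq0$ of size at most $(ED^a)^\kappa$ such that
\begin{equation*}
G=Q(z_1,\dots,z_l,u,P^{[a]})
\end{equation*}
vanishes on $W$. Since $W$ is irreducible, we may assume that $Q$ is not divisible by its last variable. Put $q(t)=Q(\theta,t,0)$. Its coefficients are values at $\theta$ of integer polynomials of size at most $(ED^a)^\kappa$, not all zero. So Proposition~\ref{LiouvilleProp} shows that $q\neq0$ and bounds the valuations. Finally, $G-Q(z_1,\dots,z_l,u,0)$ is a multiple of $P^{[a]}$ in $\ZZ[z]$. Evaluating at $x_n$ gives the inequality.

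\medskip

{\em Proof of Claim 2:} We distinguish the types of Proposition~\ref{TypeProp}.

\medskip

\underline{Case 1, type {\sc (III)}:} Suppose that $n$ and $n+a$ lie in $T$, with $a\geq1$. Choose $i$ so that $u=F_i-z_iF_0$ satisfies $v(u(x_n))=w(n)$. This number is finite, because $x_{n+1}\neq x_n$. By Claim 1, $u(x_n)$ is a nonzero root of $q$. Such a root divides the lowest nonzero coefficient of $q$ in $\Ocal$, and therefore
\begin{equation*}
2^n\leq w(n)\leq(ED^a)^{C_2}.
\end{equation*}
Thus $n\leq C_3(a+\log E)$. Let $n_1<n_2<\cdots$ be the elements of $T\cap I$ which are at least $2C_3\log E$. Then $n_{j+1}-n_j\geq n_j/(2C_3)$, so $n_j-n_1\geq(1+\frac1{2C_3})^{j-2}$ for $j\geq2$. It follows that $|T\cap I|=O(\log E+\log|I|)$.

\medskip

\underline{Case 2, type {\sc (I)} or {\sc (II)}:} Put $E'=\lceil(ED)^{C_2}\rceil$ and $K=(E')^{m+2}$. We show that
\begin{equation*}
|T\cap I|<2\lceil K^{C_1}\log|I|\rceil+(E')^m+2,
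\end{equation*}
which implies the claim. Suppose otherwise. Then $I$ contains $(E')^m+2$ consecutive integers, each with at least $K^{C_1}\log|I|$ elements of $T\cap I$ on either side. By Proposition~\ref{ExtraProp}, every integer polynomial which vanishes on $W$ has valuation at least $Kw(n)$ at $x_n$, for each $n$ in this run.

For $1\leq i\leq m$, let $q_i$ be the polynomial given by Claim 1 for $a=1$ and $u=z_i$. Let $n$ be any member of the run except the last, and let $x_{n,i}$ be the $i$-th coordinate of $x_n$. Since $w$ is nondecreasing, $v(q_i(x_{n,i}))\geq Kw(n)$. The degree of $q_i$ and the valuation of its leading coefficient are at most $E'$. Hence $q_i$ has a root $\beta_i\in\overline{\QQ}_p$ with
\begin{equation*}
v(x_{n,i}-\beta_i)\geq Kw(n)/E'-1.
\end{equation*}
There are at most $(E')^m$ possibilities for $(\beta_1,\dots,\beta_m)$, so two such integers $n<n'$ give the same one. Using $(\ref{Separation})$ and $n'-n\leq(E')^m$, we obtain
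\begin{equation*}
(E')^{m+1}w(n)-1\leq v(x_{n'}-x_n)\leq w(n)+(E')^m.
\end{equation*}
This is impossible, since $w(n)\geq2$ and $E'\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{UnifThm}]
Let $X\subseteq\PP^m$, and let $\phi$ be defined on the open set $U$. Cover $U$ by finitely many open subsets $X\cap\{h_j\neq0\}$, on each of which $\phi$ is given by a tuple $G_j$ of forms without common zero there. Multiply each tuple $h_jG_j$ by all monomials of a suitable degree, so that the resulting tuples have a common degree $d_0$. At each point of $U$, each of these tuples either vanishes or represents $\phi$, and at least one does not vanish. The number $d_0$ does not depend on $\alpha$.

Extend $k$ so that it is uncountable and algebraically closed and $\alpha$ is rational. Since the orbit is countable, some linear combination of the tuples is nonzero along the whole orbit, and some hyperplane misses the orbit. In the complement of that hyperplane we have an orbit of a map $\psi$ as in $\S$~\ref{ElimSect}, with $\deg F_i\leq d_0$. Replacing $V$ by its closure in this affine space does not change $S$. In the geometric setting, $D$ and $E_V$ then depend only on $d_0$ and on the degrees of equations for the closure of $V$ in $\PP^m$.

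Let $I$ be an interval of length $N$ with $|B\cap I|=\delta N>0$. The conclusion of Proposition~\ref{DescentProp} {\sc (A)} is impossible for $j=r+1$. Hence $N<4E_r\leq E_r^3$, and part {\sc (B)} gives the first assertion.

For the second, let $X$ be closed in $\AA^m$, and let $\phi^a$ be the restriction of a polynomial map $\Psi_a$ of degree at most $ca^c$, where $c\geq1$. Then $(\ref{Pullback})$ holds with $P^{[a]}=P\circ\Psi_a$ and $d(a)=ca^c$. So $E_{j+1}\leq E_j^b$ for some $b$ depending only on $m$ and $c$. The inequality $N<4E_r$ becomes $N<4(E_V^\kappa/\delta)^{b^r}$, which is the required bound with $\epsilon=b^{-r}$.
\end{proof}


\end{document}
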